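\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}

\title{A Simpler Algorithm for Minimum-Cost Bipartite Matching\\ in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lahn and Raghvendra [SODA 2019] showed that a minimum-cost maximum cardinality matching in a $K_h$-minor free bipartite graph, with $h=O(1)$ and integer costs of magnitude at most $C$, can be found in $\Ot(n^{7/5}\log(nC))$ time.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$ only. Arithmetic on $O(\log(nC))$-bit numbers takes unit time.} For perfect matchings in planar graphs they obtained $\Ot(n^{6/5}\log(nC))$. We give a short proof of both bounds, and of their general bound for graphs with an $r$-clustering.

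We relax the matching constraints only where pieces of the graph meet, put prices there, and treat the inside of every piece exactly. The algorithm has two operations: raise a price, and switch a shortest path inside one piece. Its analysis needs one feasibility condition and one Lagrangian function.
\end{abstract}

\section{Introduction}

Let $G$ be a bipartite graph with sides $A$ and $B$, with $n$ vertices, none isolated, and with $m$ edges. Each edge $e$ has an integer cost $c(e)$ with $|c(e)|\le C$. Among the matchings with the most edges we want one of least total cost, which we call an \emph{optimal matching}.

The graphs of interest break into small parts that overlap little. Split the edges of $G$ into \emph{pieces}, and call a vertex that lies in several pieces a \emph{boundary vertex}. The partition is an \emph{$r$-clustering} if each piece has $O(r)$ vertices and $\Ot(\sqrt r)$ boundary vertices, and the numbers of boundary vertices of the pieces add up to $\Ot(n/\sqrt r)$.

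\paragraph{Previous work.}
The cost scaling algorithm of Gabow and Tarjan~\cite{GT89} takes $O(m\sqrt n\log(nC))$ time on any bipartite graph. Asathulla et al.~\cite{AKLR} reached exponent $4/3$ on planar graphs by allowing larger dual errors at boundary vertices, so that augmenting paths seldom change pieces. Lahn and Raghvendra~\cite{LR} combined this with a depth-first search of a compressed graph, and obtained the exponents $7/5$ and $6/5$. Karczmarz and Sankowski~\cite{KS} pointed to the dual invariants as the reason that these two algorithms are complicated. They gave a simpler algorithm, which solves unit-capacity planar flow problems, but with exponent $4/3$.

Faster algorithms are now known through minimum-cost flow; see Figure~\ref{fig:times}. They combine continuous optimization with substantial further machinery: dynamic Schur complements~\cite{Dong}, dynamic minimum-ratio cycle structures~\cite{CKL,vdB,KMPS}, or, in a recent preprint, congestion approximators and stochastic coordinate descent~\cite{Wice}. We use none of these results.

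\begin{figure}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & \textbf{Minor-Free} & \textbf{Planar} & \textbf{Method}\\
\midrule
\cite{GT89} & $n^{3/2}$ & $n^{3/2}$ & augmenting paths\\
\cite{AKLR,KS} & -- & $n^{4/3}$ & augmenting paths\\
\cite{LR}, reproved here & $n^{7/5}$ & $n^{6/5}$ & augmenting paths\\
\cite{CKL,vdB,KMPS} & $n^{1+o(1)}$ & $n^{1+o(1)}$ & continuous\\
\cite{Dong,Wice} & $n$ & $n$ & continuous, randomized\\
\bottomrule
\end{tabular}
\caption{Running times, without factors polylogarithmic in $n$ and $C$.}
\label{fig:times}
\end{figure}

\subsection{Our results}

We give a new proof of the results of~\cite{LR}.

\begin{theorem}\label{thm:main}
Let $G$ be as above.
\begin{enumerate}[(a)]
\item Given an $r$-clustering, an optimal matching can be found in $\Ot\big((mr+n^{3/2}/r^{1/4})\log(nC)\big)$ time.
\item If $G$ is $K_h$-minor free with $h=O(1)$, an optimal matching can be found in $\Ot(n^{7/5}\log(nC))$ time.
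\item If $G$ is planar and has a perfect matching, an optimal one can be found in $\Ot(n^{6/5}\log(nC))$ time.
\end{enumerate}
\end{theorem}

Since $n\le 2m$, part (a) implies the bound $\Ot(mr+m\sqrt n/r^{1/4})$ per scale of~\cite{LR}. Once the clustering is given, the algorithm is deterministic. Parts (a) and (b) use only textbook algorithms and, for (b), the clustering routine also used in~\cite{LR}. Part (c) runs the same algorithm with standard planar data structures.

\subsection{Our approach}

The algorithm of~\cite{LR} keeps approximate dual weights on all vertices of every piece, and a second set on the compressed graph. Much of its proof goes into synchronizing the two, and into showing that compressed paths expand to simple admissible paths. Three changes remove this work.

\begin{itemize}
\item We join the pieces by vertices of degree two, called \emph{links}, and only links may be covered the wrong number of times. Each scale starts by solving every piece on its own. So there is no Gabow--Tarjan preprocessing, and there are no free vertices inside pieces.
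\item Only links have prices, and no error is allowed inside a piece. The invariant mentions no other dual weights, so there is nothing to synchronize. The pieces store potentials only in order to run Dijkstra's algorithm.
\item The prices have distinct fractional parts. Then the best way out of a piece is unique, and the paths chosen by the search cannot cross.
\end{itemize}

We keep a good deal from~\cite{LR}: the compressed graph, the search that follows a best arc and raises a dual value on retreat, the immediate switching of cycles, the cap on dual growth, the tolerances that depend on piece size, and the use of Monge matrices. The square-root trade-off and the harmonic sum are from~\cite{GT89}. Scaling with temporary imbalances is from auction and push-relabel algorithms~\cite{Ber,GT90}. Keeping subproblems optimal for changing prices, and using a shortest path with the fewest arcs, are familiar from weighted matroid intersection~\cite{Frank,FZ,SI}. Solving the pieces first appears, for unweighted matching, in~\cite{LR2}.

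\subsection{Overview of the algorithm}

Algorithm~\ref{alg:scale} outlines a scale, where $k=\Ot(n/\sqrt r)$ is the number of links. After the first step, the defects of the solution are \emph{sources} and \emph{sinks} on the links. The second step removes all but $O(\sqrt k)$ of them, and the third removes the rest. Pieces are rebuilt only $\Ot(k)$ times in all.

\begin{algorithm}[ht]
\caption{One scale, with total times for Theorem~\ref{thm:main}(a).}\label{alg:scale}
\begin{algorithmic}[1]
\State Solve each piece at the current prices \Comment{$\Ot(mr)$}
\State Repeat $\lceil\sqrt k\rceil$ times: search depth first from each source \Comment{$\Ot(n\sqrt k)$}
\State While a source remains: switch a shortest path to a sink \Comment{$\Ot(n\sqrt k)$}
\Statex (Rebuilding the pieces changed by lines 2 and 3) \Comment{$\Ot(mr)$}
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Organization.}
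Section~\ref{sec:background} recalls standard facts. Section~\ref{sec:prelim} defines feasibility and proves its basic properties, and Section~\ref{sec:H} describes the compressed graph. Sections~\ref{sec:scaling} and~\ref{sec:scale} give the algorithm, and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:planar} treats planar graphs.

\section{Background}\label{sec:background}

\paragraph{Residual graphs.}
For any edge set $M$, the residual graph $G_M$ directs each edge $e\in M$ from $A$ to $B$ with length $\ell(e)=-c(e)$. It directs every other edge from $B$ to $A$ with length $\ell(e)=c(e)$. Paths and cycles are directed and simple. To \emph{switch} a path or cycle $P$ is to replace $M$ by $M\oplus P$. This reverses the arcs of $P$, negates their lengths, and adds $\ell(P)$ to $c(M)$.

A \emph{potential} is a function $y$ with $y(x)\le \ell(x,z)+y(z)$ on each arc $(x,z)$. Given one, Dijkstra's algorithm applies even if some lengths are negative. We also use the Hungarian algorithm for maximum-weight bipartite matching and the Bellman--Ford algorithm. Each takes $\Ot(n'm')$ time on $n'$ vertices and $m'$ edges~\cite{Sch}.

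\paragraph{Reduction to perfect matching.}
As in~\cite{GT89,LR}, take two copies of $G$ and join the two copies of each vertex by an edge of cost $2nC+1$. The result is bipartite and has a perfect matching. A cheapest one uses as few joining edges as possible, and so it contains an optimal matching of each copy. To get an $r$-clustering, merge each piece with its copy, and put each joining edge in a piece that contains its ends. From now on, $G$ has a perfect matching and $\opt$ is the least cost of one.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Links.}
Replace each boundary vertex $v$, lying in $q$ pieces, by copies $v_1,\dots,v_q$. Each copy takes the edges of $v$ in one piece. For $i<q$, add a new vertex, called a \emph{link}, and join it to $v_i$ and $v_{i+1}$ by edges of cost $0$. Each new edge goes in the piece of the copy it touches. In a perfect matching the links take all copies but one, and any one copy can be the one left over. So perfect matchings and their costs are preserved.

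We keep the name $G$ for the new bipartite graph, and call the vertices other than links \emph{inner}. An inner vertex lies in one piece. A link has two edges, which lie in different pieces and lead to inner vertices. Piece $\R_j$ has $O(r)$ vertices, $m_j$ edges and $k_j=\Ot(\sqrt r)$ links, and $\sum_j m_j=O(m)$. There are $k=\Ot(n/\sqrt r)$ links. We assume $k\ge1$, since otherwise the pieces can be solved separately.

Let $\tau_w$ be the total number of edges in the two pieces at link $w$, and let $\bar\tau$ be the average of the $\tau_w$. Put $\omega_w=\lceil\tau_w/\bar\tau\rceil$, so that $\omega_w\ge1$ and $\sum_w\omega_w\le 2k$. These weights matter only for dense pieces. For parts (b) and (c) of the theorem, one may read $\omega_w=1$ throughout.

\paragraph{Relaxed matchings.}
A \emph{relaxed matching} is an edge set $M$ that covers each inner vertex exactly once. The \emph{excess} $\ex_M(w)$ of a link $w$ is its out-degree in $G_M$ minus one. A link of excess $1$ is a \emph{source}, and no arc enters it. A link of excess $-1$ is a \emph{sink}, and no arc leaves it. All excesses are zero exactly when $M$ is a perfect matching. Given \emph{prices} $p$ on the links, define
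\[
c_p(M)=c(M)+\sum_w p(w)\,\ex_M(w),\qquad L(p)=\min_M c_p(M),
\]
where the minimum is over relaxed matchings. Clearly $L(p)\le\opt$.

An \emph{inner cycle} is a cycle of $G_M$ with no link. A \emph{hop} is a path of $G_M$ from one link to another through inner vertices only, so it lies in one piece. The \emph{gain} of a hop $P$ from $u$ to $v$ is
\[
\gamma(P)=p(u)-p(v)-\ell(P).
\]
Switching $P$ gives a relaxed matching, moves one unit of excess from $u$ to $v$, and lowers $c_p(M)$ by $\gamma(P)$. Let $g(u)$ be the maximum of $0$ and the gains of all hops from $u$.

\begin{definition}
Fix $\eps>0$. A pair $(M,p)$ is \emph{feasible} if no inner cycle is negative and $g(w)\le 2\omega_w\eps$ for every link $w$. A hop $P$ from $u$ is \emph{admissible} if $\gamma(P)=g(u)\ge\omega_u\eps$.
\end{definition}

A minimizer of $c_p$ is feasible, since otherwise a switch would improve it. The converse holds approximately.

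\begin{lemma}\label{lem:gap}
If $(M,p)$ is feasible, then $c_p(M)\le L(p)+8k\eps$. Moreover, there are as many sources as sinks, and each source has a path of hops to a sink.
\end{lemma}

\begin{proof}
Let $N$ be any relaxed matching. At an inner vertex, $M\oplus N$ has either no arcs, or one entering and one leaving arc of $G_M$. Hence $M\oplus N$ splits into edge-disjoint inner cycles and hops, and at most two of the hops leave any link. Switching them all lowers $c_p$ by at most $2\sum_w 2\omega_w\eps\le 8k\eps$. This proves the first claim.

Now let $N$ be perfect. At each link $w$, the number of these hops that leave minus the number that enter is $\ex_M(w)$. So the excesses add up to zero, and a maximal trail of these hops from a source ends at a sink.
\end{proof}

For the next two lemmas let $(M,p)$ be feasible. For an inner vertex $x$, let $\pi(x)$ be the least value of $\ell(P)+p(v)$ over paths $P$ from $x$ to a link $v$ that meet no other link. It is $\infty$ if there is no such path. On links put $\pi=p$. Since no inner cycle is negative,
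\begin{equation}\label{eq:pi}
\pi(x)\le\ell(x,z)+\pi(z)
\end{equation}
for every arc $(x,z)$ that leaves an inner vertex. The largest gain of a hop with first arc $(u,x)$ is $p(u)-\ell(u,x)-\pi(x)$. An admissible hop attains this value, so \eqref{eq:pi} is an equality on each of its arcs after the first.

\begin{lemma}\label{lem:cross}
If an admissible hop $P$ from $u$ and an admissible hop $P'$ to $v$ share an inner vertex, then there is an admissible hop from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $x$ be the first inner vertex of $P$ that lies on $P'$. The parts of $P$ and of $P'$ after $x$ both attain $\pi(x)$. Following $P$ up to $x$ and then $P'$ therefore gives a hop with the same gain as $P$.
\end{proof}

\begin{lemma}\label{lem:switch}
Switching an admissible hop $P$ preserves feasibility. Every admissible hop that shares no inner vertex with $P$ stays admissible.
\end{lemma}

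\begin{proof}
Let $\pi$ keep its values from before the switch. These are finite on $P$, and every arc $(x,z)$ of $P$ has $\pi(x)\ge\ell(x,z)+\pi(z)$. For the first arc this says $\gamma(P)\ge0$, and for the others equality holds. Thus every reversed arc satisfies \eqref{eq:pi}. After the switch, then, \eqref{eq:pi} holds on all arcs except possibly old arcs that leave links.

A new inner cycle contains a vertex of $P$. By \eqref{eq:pi}, $\pi$ is finite on the whole cycle, and summing \eqref{eq:pi} shows that the cycle is not negative. Summing \eqref{eq:pi} along a hop with first arc $(w,x)$ bounds its gain by $p(w)-\ell(w,x)-\pi(x)$. This is at most the old $g(w)$ if $(w,x)$ is old, and at most $0$ if it is new. So no value of $g$ increases, and feasibility is preserved. A hop that shares no inner vertex with $P$ survives with the same gain, which gives the second claim.
\end{proof}

\section{Compressed Residual Graph}\label{sec:H}

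The vertices of the \emph{compressed residual graph} $H$ are the links. For each piece, and each ordered pair of links joined by a hop in that piece, $H$ has an arc whose length is that of a shortest such hop. The arc stands for any shortest hop, and we \emph{expand} it into a particular one only when we are about to switch it. The graph $H$ does not depend on the prices. It has at most $\sum_j k_j^2=\Ot(n)$ arcs, and $\Ot(\sqrt r)$ of them leave any link.

\begin{lemma}\label{lem:ops}
The following operations can be supported.
\begin{itemize}
\item \op{Solve}: set $M$ to a minimizer of $c_p$ and build $H$, in $\Ot(mr)$ time.
\item \op{Query}: find an admissible hop from a given link, or report that there is none, in $\Ot(\sqrt r)$ time.
\item \op{Switch}: expand and switch an admissible hop from $u$, and update $H$, in $\Ot(\sqrt r\,\tau_u)$ time.
\end{itemize}
\end{lemma}

\begin{proof}
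For \op{Query}, scan the arcs that leave the link.

For \op{Solve}, note that $c_p(M)$ is a constant plus the cost of $M$ under modified edge costs: add $p(w)$ on the edges at each link $w\in A$, and subtract $p(w)$ on the edges at each link $w\in B$. A link has one edge in each of its pieces. So each piece independently needs a cheapest matching that covers its inner vertices. With a large bonus for every covered inner vertex, this is a maximum-weight matching problem. Solve it by the Hungarian algorithm, and compute $\pi$ by Bellman--Ford, in $\Ot(rm_j)$ time.

Each piece stores the values of $\pi$ last computed for it. These form a potential on the arcs between inner vertices, whatever happens to the prices. Vertices with stored value $\infty$ lie on no hop and are ignored. So Dijkstra's algorithm can be run in $\R_j$, and $k_j$ runs give the arcs of $H$ in that piece.

For \op{Switch}, one run expands the hop, and one backward run from the links recomputes $\pi$ just before the switch. By the proof of Lemma~\ref{lem:switch}, these values satisfy \eqref{eq:pi} at inner vertices after the switch as well. Another $k_j$ runs then update $H$. The time is $\Ot(k_jm_j)=\Ot(\sqrt r\,\tau_u)$.
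\end{proof}

\section{Our Scaling Algorithm}\label{sec:scaling}

Multiply all costs by $8k+1$, number the links $w_0,\dots,w_{k-1}$, and start with zero prices. The parameter $\eps$ runs down through the powers of two. It starts at the least one that is at least $\max\{1,\sum_e|c(e)|\}$, and ends at $1$. There are $O(\log(nC))$ such \emph{scales}.

A scale first rounds the prices by setting $p_0(w_i)=\lfloor p(w_i)\rfloor+i/k$. From these prices, the algorithm of Section~\ref{sec:scale} computes a feasible pair $(M,p)$ in which $M$ is a perfect matching. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:end}
\opt\le c(M)\le L(p)+8k\eps\le \opt+8k\eps .
\end{equation}
For $\eps=1$ this makes $M$ optimal, because all costs are multiples of $8k+1$.

Only the prices pass from one scale to the next. By \eqref{eq:end} for $2\eps$, a scale receives prices with $L(p)\ge\opt-16k\eps$. For the first scale this holds by the choice of $\eps$. Rounding moves each price by less than $1\le\eps$, so every scale starts with
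\begin{equation}\label{eq:start}
L(p_0)\ge\opt-17k\eps .
\end{equation}

\section{Algorithm For Each Scale}\label{sec:scale}

The \emph{height} of a link is $\hgt(w)=(p(w)-p_0(w))/\eps$. To switch a path or cycle of $H$, we expand all its arcs into hops and then switch these one at a time.

\subsection{First step of the algorithm}

Set $p=p_0$ and call \op{Solve}.

\subsection{Second step of the algorithm}

This step has \emph{phases} $t=1,\dots,\lceil\sqrt k\rceil$. Phase $t$ runs one search from each link $s$ that is a source when the phase begins. The search keeps a path $Q=\langle u_0,\dots,u_i\rangle$ in $H$, initially $\langle s\rangle$. Until $Q$ is empty, it applies the first of these rules that fits.

\begin{enumerate}[(S1)]
\item If $u_i$ is a sink or has height $t$, switch $Q$ and make $Q$ empty.
\item If no admissible hop leaves $u_i$, \emph{raise} $p(u_i)$ by $\eps$ and remove $u_i$ from $Q$.
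\item Take an admissible hop from $u_i$, to $v$ say. If $v$ is not on $Q$, append it. If $v=u_j$, switch the cycle $\langle u_j,\dots,u_i,u_j\rangle$ and cut $Q$ back to $\langle u_0,\dots,u_{j-1}\rangle$.
\end{enumerate}
In (S3) we have $j\ge1$, because no arc enters the source $u_0$.

\subsection{Third step of the algorithm}

The \emph{slack} of a hop $P$ from $u$ is $2\omega_u\eps-\gamma(P)$, which is nonnegative by feasibility. While there is a source, do the following.

Run Dijkstra's algorithm on $H$, with slacks as lengths, to get the distance $d(w)$ of each link from the set of sources. Let $\Delta$ be the least distance of a sink, which is finite by Lemma~\ref{lem:gap}. Among the source-to-sink paths of total slack $\Delta$, let $Q$ be one with the fewest arcs. Add $\max\{0,\Delta-d(w)\}$ to each price $p(w)$, and switch $Q$.

All prices and slacks remain multiples of $1/k$. So we can find $Q$ by adding $1/k^2$ to every slack, and recover $d$ by rounding down to a multiple of $1/k$.

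\section{Analysis of Algorithm}\label{sec:analysis}

Statements about sources and sinks refer to moments when no path or cycle of $H$ is partly switched.

\subsection{Correctness}

\begin{lemma}\label{lem:feasible}
The pair $(M,p)$ is always feasible, and every hop is admissible when it is switched.
\end{lemma}

\begin{proof}
The first step gives a feasible pair. In the second step the prices change by integers, so their fractional parts stay distinct. Lengths are integers, so hops from one link to two different links have different gains. By Lemma~\ref{lem:cross}, \emph{admissible hops that end at different links share no inner vertex}.

We show by induction that the pair stays feasible and that the hops of $Q$ stay admissible. A hop is admissible when it is appended. Rule (S2) applies only if $g(u_i)<\omega_{u_i}\eps$. It increases $g(u_i)$ by at most $\eps$ and increases no other value of $g$, so it preserves feasibility. It does not change the gains of the hops left on $Q$, so they stay admissible. When (S1) or (S3) switches a path or cycle, the hops to be switched and the hops to be left on $Q$ all end at different links. They share no inner vertex, so Lemma~\ref{lem:switch} applies to one switch after another.

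In the third step, the triangle inequality for $d$ shows that slacks stay nonnegative when the prices change, and those on $Q$ become zero. So the pair is feasible and the hops of $Q$ are admissible. Every source has risen by $\Delta$ and no sink has moved, so every source-to-sink path has lost exactly $\Delta$ of its slack. Suppose that two hops of $Q$ share an inner vertex. By Lemma~\ref{lem:cross}, an admissible hop joins the start of the earlier one to the end of the later one. It has the same gain as the earlier one, and hence zero slack. This shortcut gives a path with fewer arcs than $Q$ and with old slack $\Delta$, a contradiction. So Lemma~\ref{lem:switch} applies again.
\end{proof}

\begin{lemma}\label{lem:heights}
Sinks have height $0$. In phase $t$ all heights are at most $t$, and at its end all sources have height $t$. Every switched path starts at a source of least height, and ends at a sink or at a higher link.
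\end{lemma}

\begin{proof}
Switching a cycle changes no excess, and switching a path moves a unit of excess from a source to the last link. So no sink is ever created. Rule (S1) prevents a raise at a sink or at height $t$, and the third step does not raise sinks either.

Suppose that all sources have height $t-1$ when phase $t$ begins, as they do for $t=1$. A search cannot enter any source other than its own. It ends by raising its source to height $t$, or by moving that excess to a sink or to a link of height $t$. This proves the claims about the second step. In the third step all sources start at the same height and rise together, and every path ends at a sink.
\end{proof}

When the third step ends there are no sources, and so no sinks by Lemma~\ref{lem:gap}. Thus $M$ is a perfect matching and $(M,p)$ is feasible, as Section~\ref{sec:scaling} requires. Termination follows from the counts below.

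\subsection{Efficiency}

\begin{lemma}\label{lem:sum}
The heights of the sources add up to at most $25k$.
\end{lemma}

\begin{proof}
Sinks have height $0$. Hence, by Lemma~\ref{lem:gap} and \eqref{eq:start},
\[
\eps\sum_{\text{sources } s}\hgt(s)=c_p(M)-c_{p_0}(M)\le(\opt+8k\eps)-L(p_0)\le 25k\eps. \qedhere
\]
\end{proof}

Give a hop from $u$ the \emph{weight} $\omega_u$.

\begin{lemma}\label{lem:hops}
The hops switched in a scale have total weight at most $25k(1+\ln k)$.
\end{lemma}

\begin{proof}
Switching a path or cycle of $H$ from $s$ to $u$ changes $c_{p_0}(M)$ by
\[
\eps\big(\hgt(s)-\hgt(u)\big)-(\text{total gain of its hops}).
\]
By Lemma~\ref{lem:heights}, the first term can be positive only for a path that ends at a sink. If there are $q$ sources at that moment, then $s$ is a lowest one, and the term is at most $25k\eps/q$ by Lemma~\ref{lem:sum}. Such a path reduces the number of sources, which never grows. So each $q\le k$ occurs at most once.

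The value $c_{p_0}(M)$ starts at its minimum, so its net change is never negative. The total gain of all switched hops is therefore at most $\sum_{q\le k}25k\eps/q$. The gain of an admissible hop is at least $\eps$ times its weight.
\end{proof}

\begin{cor}\label{cor:count}
A scale performs one \op{Solve}, $O(k^{3/2})$ queries and price changes, $O(\sqrt k)$ shortest path computations in $H$, and switches of total weight $\Ot(k)$.
\end{cor}

\begin{proof}
The second step raises each link at most $\lceil\sqrt k\rceil$ times. Each query leads to a raise, a switch or an appended link. An appended link leaves $Q$ either by a raise or as the end of a switched hop. So the number of queries is at most twice the number of raises and switched hops, which is $O(k^{3/2})$ by Lemma~\ref{lem:hops}. By Lemmas~\ref{lem:heights} and~\ref{lem:sum}, at most $25\sqrt k$ sources reach the third step. Each iteration there removes one source and changes at most $k$ prices.
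\end{proof}

In the third step no link is higher than the sources, so no height ever exceeds $25k$. All numbers therefore have $O(\log(nC))$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Combine Corollary~\ref{cor:count} with Lemma~\ref{lem:ops}. Since $\tau_u\le\bar\tau\omega_u$, the switches of a scale take time
\[
\Ot(\sqrt r\,\bar\tau k)=\Ot\Big(\sqrt r\sum_j k_jm_j\Big)=\Ot(mr),
\]
and so does \op{Solve}. The queries and the shortest path computations take $\Ot(k^{3/2}\sqrt r+n\sqrt k)=\Ot(n^{3/2}/r^{1/4})$ time. There are $O(\log(nC))$ scales.
\end{proof}

\subsection{Minor-free graphs}

Fix $h$ and $\eta>0$. A $K_h$-minor free graph has $O(n)$ edges. Wulff-Nilsen~\cite[Section 4]{WN} computes an $r$-clustering of a connected one in $O(n\log n+n^{1+\eta}\sqrt r)$ time, for any $r<n$ that exceeds a suitable constant times $\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
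Treat each component separately, solving those of constant size directly. Compute an $r$-clustering with $r=n^{2/5}$ and $\eta=1/10$, and apply part (a). Both $mr$ and $n^{3/2}/r^{1/4}$ are $O(n^{7/5})$.
\end{proof}

\section{Planar Graph Matching Algorithm}\label{sec:planar}

For planar graphs we change only the implementation of the operations counted in Corollary~\ref{cor:count}. The input has a perfect matching, so we skip the reduction of Section~\ref{sec:background}. A matrix $X$ is \emph{Monge} if $X_{ia}+X_{jb}\le X_{ib}+X_{ja}$ whenever $i<j$ and $a<b$. Adding a constant to a row or column preserves this property. We use the following published results.

\begin{enumerate}[(T1)]
\item A biconnected triangulated plane graph can be covered, in linear time, by $O(n/r)$ connected regions with $O(r)$ vertices each. In each region, the vertices shared with other regions number $O(\sqrt r)$ and lie on $O(1)$ faces~\cite{KMS}.
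\item In a planar graph of size $O(r)$, a maximum-weight matching can be found in $\Ot(r^{3/2})$ time~\cite{LT}. In a planar digraph of that size with no negative cycle, a shortest path tree can be found in $\Ot(r)$ time~\cite{FR}.
\item Take a strongly connected plane digraph of size $O(r)$, with no negative cycle and with $O(\sqrt r)$ terminals on $O(1)$ faces. In $\Ot(r)$ time one can compute Monge matrices, with rows and columns labeled by terminals, such that the distance from $u$ to $v$ is the least entry labeled $(u,v)$. Each terminal labels $O(\log r)$ rows and columns. See~\cite{FR,Klein} and, for terminals on different faces, \cite[Section 4.4]{MWN} and~\cite{KMNS}.
\item Suppose that the arcs of a digraph are the entries of nonnegative Monge matrices, and that any entry can be read in constant time. Then Dijkstra's algorithm can be run in time near-linear in the total number of rows and columns~\cite{FR,KMNS,GK}.
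\end{enumerate}

\subsection{Data structure on a Monge matrix}

The next lemma is an instance of the tree technique of Overmars and van Leeuwen~\cite{OvL}.

\begin{lemma}\label{lem:monge}
Let $X$ be a Monge matrix with $s$ rows and columns in all, and let each column $a$ have an offset $p_a$. After $\Ot(s)$ preprocessing, in $O(\log^3 s)$ time we can change an offset, or find for a given row $i$ a column that minimizes $X_{ia}+p_a$.
\end{lemma}

\begin{proof}
Build a balanced binary tree over the columns. If a row strictly prefers column $b$ to a column $a<b$, then by the Monge inequality so does every later row. So at each node, the rows that do strictly better in the right child than in the left child form a suffix. Store where this suffix starts. A query then descends the tree in $O(\log s)$ time. The value at a node can be found in $O(\log^2 s)$ time, by a binary search over the rows that queries both children. Preprocessing does this for all nodes, from the bottom up. A change of offset does it for the ancestors of one leaf.
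\end{proof}

\subsection{Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Triangulate $G$, apply (T1), and assign each original edge to one region that contains it. This gives an $r$-clustering with $O(n/r)$ pieces. Introduce links as before, so that $k=O(n/\sqrt r)$. Draw the links of each piece as pendant vertices in the $O(1)$ special faces of its region.

Give each region the residual arcs of its piece. Also add auxiliary arcs in both directions along all its edges, of length $\Lambda=(nC)^{O(1)}$, much larger than all other numbers in the algorithm. The result is strongly connected and has no negative cycle. Apply (T3) with the links as terminals. The distance between two distinct links is the length of a shortest hop, or exceeds $\Lambda/2$ if there is no hop. Entries that large are never admissible and never lie on the path of the third step, and the same holds for entries from a link to itself. So the matrices can stand in for $H$. Keep the structure of Lemma~\ref{lem:monge} on each matrix, with the prices as offsets.

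The operations now cost the following.
\begin{itemize}
\item \op{Solve} takes $\Ot(r^{3/2})$ time per piece by (T2) and (T3), hence $\Ot(n\sqrt r)$ in all.
\item \op{Switch} expands the hop by (T2) and rebuilds the matrices and trees of one piece, in $\Ot(r)$ time.
\item A query or a price change touches $O(\log r)$ rows or columns, and takes $\Ot(1)$ time.
\item Slacks, even with $1/k^2$ added, differ from the matrix entries by row and column constants, and they are nonnegative. So a shortest path computation in $H$ takes $\Ot(k)$ time by (T4).
\end{itemize}
By Corollary~\ref{cor:count}, a scale takes $\Ot(n\sqrt r+kr+k^{3/2})=\Ot(n\sqrt r+n^{3/2}/r^{3/4})$ time. For $r=n^{2/5}$ this is $\Ot(n^{6/5})$.
\end{proof}

\section{Conclusion}

Both bounds of Lahn and Raghvendra follow from the single operation count in Corollary~\ref{cor:count}, whose proof uses nothing about the pieces except that they meet in $k$ links. We close with two questions.
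\begin{itemize}
\item In a minor-free piece, can \op{Switch} be done in $\Ot(r)$ time while queries stay fast? This is a form of a question in~\cite{LR}. Our algorithm needs only the best hop from a queried link, and not the whole distance table.
\item Can the count of $O(k^{3/2})$ queries be reduced by an equally elementary argument?
\end{itemize}

\end{document}
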